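\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ol}{\mathcal{O}}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\std}{st}

\title[The stable rank of H\"ormander algebras]{The Bass stable rank of H\"ormander algebras and of the algebra of compactly supported distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

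\begin{document}

\begin{abstract}
The Bass stable rank of algebras of holomorphic functions defined by growth conditions is computed. We prove that it equals $d+1$ for every H\"ormander algebra on a domain of $\C^d$. In particular, this is the stable rank of the convolution algebra $\E'(\R^d)$, which answers a question of Rupp and Sasane and, for $d=1$, proves a conjecture of Sasane. Without growth conditions the value is known to be $\lfloor d/2\rfloor+1$. The additional obstruction is a symbol in Milnor $K$-theory, and in $\E'(\R^d)$ it is carried by explicit differential-difference operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^d$ be a domain\footnote{That is, a non-empty connected open set, with $d\geq1$. Norms of vectors are Euclidean, $B_R$ is the open ball of radius $R$ about the origin, and integrals are taken with respect to Lebesgue measure.} and $p:\Omega\to[0,\infty)$ a plurisubharmonic function. Denote by $A_p(\Omega)$ the algebra of all $f\in\Ol(\Omega)$ such that $|f|\leq C_1e^{C_2p}$ for some constants $C_1,C_2$. Following~\cite{Hor}, we impose two conditions on the weight.

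\begin{Def}
$A_p(\Omega)$ is a \emph{H\"ormander algebra} if it contains the polynomials and there are constants $K_1,\ldots,K_4\geq0$ such that
\[
z\in\Omega,\quad |\zeta-z|\leq e^{-K_1p(z)-K_2}
\quad\Longrightarrow\quad
\zeta\in\Omega,\quad p(\zeta)\leq K_3p(z)+K_4 .
\]
\end{Def}

The basic example is $\Omega=\C^d$ with $p(z)=|\operatorname{Im}z|+\log(1+|z|^2)$. By the Paley--Wiener--Schwartz Theorem, the transform $\hat u(z)=\langle u,e^{-ix\cdot z}\rangle$ identifies this algebra with the convolution algebra $\E'(\R^d)$ of compactly supported distributions. Other examples are the compactly supported distributions on a closed convex cone~\cite{MS}, the entire functions of exponential type, and the holomorphic functions of polynomial growth at the boundary of a bounded pseudoconvex domain.

A row $f=(f_1,\ldots,f_m)$ over a commutative unital ring $A$ is \emph{unimodular} if the B\'ezout equation $\sum_j f_ju_j=1$ can be solved in $A$. Over $\E'(\R^d)$, this means that a function can be recovered from its convolutions with $f_1,\ldots,f_m$ by means of compactly supported kernels. We study the extent to which such rows can be shortened.

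\begin{Def}
A unimodular row $(f,g)\in A^m\times A$ is \emph{reducible} if $f+gh$ is unimodular for some $h\in A^m$. The \emph{Bass stable rank} $\bsr A$ is the least $m\geq1$ such that every unimodular row of length $m+1$ is reducible\footnote{All longer unimodular rows are then reducible as well~\cite{Vas}. Hence a single non-reducible unimodular row of length $d+1$ gives $\bsr A\geq d+1$.}, or $\infty$ if there is no such $m$.
\end{Def}

This invariant, introduced in~\cite{Bass}, governs cancellation of modules and stability for linear groups. It equals $1$ for the disc algebra~\cite{JMW} and for $H^\infty$ of the disc~\cite{Treil}. For $\C[z_1,\ldots,z_d]$ it equals $d+1$, the upper bound being due to Bass and the lower bound to Suslin~\cite{Sus}. For the algebra of all holomorphic functions on a $d$-dimensional Stein space, Brudnyi~\cite{Bru} proved that it equals $\lfloor d/2\rfloor+1$.

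Rupp and Sasane~\cite[Section~5]{RS} asked whether $\bsr\E'(\R^d)$ is finite and, if so, what its value is. They showed that $\bsr\E'(\R)\geq2$. Sasane~\cite{Sas} then proved that the \emph{topological} stable rank of $\E'(\R)$ is $2$, and conjectured that $\bsr\E'(\R)=2$. As he points out, the inequality between the two ranks that holds in Banach algebras is not available here. To our knowledge, finiteness of $\bsr\E'(\R^d)$ was open for every $d$. It turns out that the answer depends neither on the weight nor on the domain.

\begin{Thm}\label{thm:main}
Every H\"ormander algebra on a domain $\Omega\subset\C^d$ satisfies
\[
\bsr A_p(\Omega)=d+1 .
\]
In particular, $\bsr\E'(\R^d)=d+1$ for all $d\geq1$.
\end{Thm}

For the upper bound it is not enough to remove common zeros, because small divisors intervene. For instance, the functions $(e^{-iz}-1)/z$ and $(e^{-iaz}-1)/z$ have no common zero when $a\in\R\setminus\Q$, but they form a unimodular row over $\E'(\R)$ only when $a$ is not a Liouville number~\cite{Mei}. In Section~\ref{sec:upper} we combine H\"ormander's solution of the B\'ezout equation with an averaging argument to show that such behavior is exceptional.

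\begin{Thm}\label{thm:upper}
Let $A$ be a H\"ormander algebra on a domain of $\C^d$, and let $m\geq d+1$. If $(f,g)\in A^m\times A$ is unimodular, then so is $f+gt$ for almost every constant vector $t\in\C^m$.
\end{Thm}

The lower bound is the main point. By Brudnyi's theorem, every unimodular row of length $d+1$ becomes reducible once the growth condition is dropped, so the obstruction cannot be topological. Throughout the paper we write
\[
\gamma(x)=\prod_{j=1}^d x_j(x_j-1),
\]
and $c=(c_1,\ldots,c_d)\in\C^d$ denotes a vector whose coordinates are \emph{algebraically independent over $\Q$}\footnote{By the Lindemann--Weierstrass Theorem one may take $c_j=\exp\sqrt{\ell_j}$, where $\ell_j$ is the $j$-th prime.}. The obstruction is expressed by the following estimate.

\begin{Thm}\label{thm:local}
For each $N\in\N$ there is $R_0=R_0(N,c)$ with the following property. If $R\geq R_0$ and $h:B_R\to\C^d$ is holomorphic with $|h|\leq R^N$, then
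\[
\inf_{x\in B_R}|x-c+\gamma(x)h(x)|<R^{-N}.
\]
\end{Thm}

Since~\cite{Bru} provides an entire $h$ for which $x-c+\gamma h$ has no zeros, this says that the Oka principle with interpolation for maps into $\C^d\setminus\{0\}$ admits no polynomial estimates. For distributions, it leads to a concrete example.

\begin{Thm}\label{thm:explicit}
Let $e_1=(1,0,\ldots,0)$ and set
\[
w_1=\partial_1(\delta_{e_1}-\delta_0),\qquad
w_j=\partial_1\partial_j\delta_0\quad(2\leq j\leq d).
\]
With products understood as convolutions, the row
\[
\big(w_1-c_1\delta_0,\ \ldots,\ w_d-c_d\delta_0,\ \gamma(w_1,\ldots,w_d)\big)
\]
is unimodular and not reducible over $\E'(\R^d)$.
\end{Thm}

The lower bound is obtained in three stages. In Section~\ref{sec:alg} we consider polynomial $h$. A reciprocity law shows that a certain symbol, summed over the zeros of $x-c+\gamma h$, does not depend on $h$. The idea of obstructing reducibility by reciprocity in Milnor $K$-theory is Suslin's~\cite{Sus}. What we add is control on the position of the zeros: evaluating the symbol with a valuation that ignores points near infinity, we find a zero in a ball that depends only on $c$ and the degree of $h$. In Section~\ref{sec:PW}, Taylor truncation turns this into Theorem~\ref{thm:local}, and Theorem~\ref{thm:explicit} follows by a change of scale. In Section~\ref{sec:general} we show that a similar change of scale exists in every H\"ormander algebra, except for those of the form $\C[z][1/q]$, which are covered by the first stage.

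\section{The upper bound}\label{sec:upper}

\subsection{Normalization of the weight}

Fix a H\"ormander algebra $A=A_p(\Omega)$. Replacing $p$ by $C(p+1)$ with $C$ large does not change $A$. We may therefore assume that $p\geq1$, that $1+|z|\leq e^{p(z)}$, and that for some $\kappa\geq1$
\begin{equation}\label{eq:weight}
z\in\Omega,\quad|\zeta-z|\leq e^{-p(z)}
\quad\Longrightarrow\quad
\zeta\in\Omega,\quad p(\zeta)\leq\kappa p(z).
\end{equation}
Multiplicative constants can now be absorbed in powers of $e^p$. We shall use the following standard consequences without further comment.
\begin{itemize}
\item By Cauchy's estimates, $A$ is closed under differentiation. Hence, for $f\in A$ there is $L\geq1$ such that the first and second differentials of $f$ have norm at most $e^{Lp(z)}$ on the ball $|\zeta-z|\leq e^{-p(z)}$, for all $z\in\Omega$.
\item The function $e^{-(2d+1)p}$ is integrable. By the mean value inequality, an $f\in\Ol(\Omega)$ thus belongs to $A$ if and only if $\int_\Omega|f|^2e^{-Np}<\infty$ for some $N$.
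\item The sublevel sets of $p$ are relatively compact in $\Omega$. In particular, $\Omega$ is pseudoconvex.
\end{itemize}

\begin{Thm}[{H\"ormander~\cite[Theorem~1]{Hor}}]\label{thm:hormander}
A row $f\in A^m$ is unimodular if and only if $|f|\geq e^{-Np}$ on $\Omega$ for some $N$.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $s=2d+1$, so that $s<2m$. For each $T\geq1$ there is $C_T$ such that
\begin{equation}\label{eq:average}
\int_{|t|<T}|u+vt|^{-s}\,dt\leq C_T(|u|+|v|)^{-s},
\qquad 0\neq(u,v)\in\C^m\times\C .
\end{equation}
Indeed, if $|u|\geq2T|v|$, then $|u+vt|\geq(|u|+|v|)/3$ for $|t|<T$. Otherwise $|u|+|v|\leq3T|v|$, and the integral is at most $|v|^{-s}\int_{|t|<3T}|t|^{-s}dt$. The last integral converges because $s<2m$.

Choose $N_0\geq0$ with $|f|+|g|\geq e^{-N_0p}$, and set $N=sN_0+2d+1$. By~\eqref{eq:average} and Tonelli's Theorem, the function
\[
I(t)=\int_\Omega|f+gt|^{-s}e^{-Np}
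\]
is locally integrable on $\C^m$, hence finite almost everywhere. Fix $t$ with $I(t)<\infty$ and write $F=f+gt$. Take $L\geq1$ such that $\|DF(\zeta)\|\leq e^{Lp(z)}$ whenever $|\zeta-z|\leq e^{-p(z)}$.

Suppose that $|F(z)|<\varepsilon\leq1$. On the ball of radius $\varepsilon e^{-Lp(z)}$ about $z$ we have $|F|\leq2\varepsilon$ and $p\leq\kappa p(z)$. If $\omega$ is the volume of the unit ball of $\C^d$, it follows that
\[
I(t)\geq\omega\,\varepsilon^{2d}e^{-2dLp(z)}(2\varepsilon)^{-s}e^{-N\kappa p(z)}
=\frac{\omega}{2^s\varepsilon}\,e^{-(2dL+N\kappa)p(z)} .
\]
Letting $\varepsilon$ decrease to $|F(z)|$, we conclude that
\[
|F|\geq\min\Big\{1,\ \frac{\omega}{2^sI(t)}\,e^{-(2dL+N\kappa)p}\Big\}\quad\text{on }\Omega .
\]
By Theorem~\ref{thm:hormander}, $F$ is unimodular. \qed

\medskip
Thus $\bsr A\leq d+1$. We record two further consequences. The topological stable rank of a topological algebra is the least $m$ for which the unimodular rows of length $m$ are dense.

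\begin{Cor}\label{cor:consequences}
\begin{enumerate}
\item Every unimodular row over $A$ of length at least $d+2$ is the first row of an invertible matrix. If $d=1$, this holds for rows of any length; in particular, $\E'(\R)$ is a Hermite ring.
\item With its strong topology, $\E'(\R^d)$ has topological stable rank $d+1$.
\end{enumerate}
\end{Cor}

\begin{Rem}
The case $d=1$ of (2) is the main theorem of~\cite{Sas}, where the upper bound for general $d$ is also stated.
\end{Rem}

\begin{proof}
Elementary column operations take a reducible row $(f,g)$ to $(f+gh,g)$, then to $(f+gh,1)$, and then to $(1,0,\ldots,0)$. Unimodular rows of length at most $2$ can be completed over any commutative ring. This proves (1).

Theorem~\ref{thm:upper} with $g=1$ gives density for $m=d+1$. Let $m\leq d$. The seminorm $u\mapsto\sup_{|z|\leq1}|\hat u(z)|$ is continuous on $\E'(\R^d)$. If $|F-(z_1,\ldots,z_m)|<1$ on the closed unit ball, then $F$ has a zero, by Brouwer's Theorem applied to $x\mapsto x-F(x,0)$ on the closed unit ball of $\C^m$. Hence $(z_1,\ldots,z_m)$ is not a limit of unimodular rows.
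\end{proof}

\section{The algebraic case}\label{sec:alg}

Let $q\in\C[z]=\C[z_1,\ldots,z_d]$ be non-zero, and set
\[
X=\{z\in\C^d:q(z)\neq0\},\qquad\C[X]=\C[z][1/q].
\]
By Noether normalization, there is $y=(y_1,\ldots,y_d)\in\C[X]^d$ such that $\C[X]$ is integral over $\C[y]$. The map $y:X\to\C^d$ is then proper and surjective, with finite fibers. We call $c$ \emph{admissible} if, besides having algebraically independent coordinates, it satisfies the following: for each $0\leq i<d$, the point $(c_{i+1},\ldots,c_d)$ is a regular value of $(y_{i+1},\ldots,y_d)$. By Sard's Theorem, almost every point of $\C^d$ is admissible.

\begin{Thm}\label{thm:zeros}
Let $c$ be admissible and let $V\subset\C[X]^d$ be a finite-dimensional subspace. There is $\rho>0$ such that, for every $H\in V$, the map
\[
P=y-c+\gamma(y)H
\]
vanishes at some $z\in X$ with $|y(z)|\leq\rho$.
\end{Thm}

\begin{Rem}
For $\E'(\R^d)$ only the case $q=1$, $y=z$ is needed. There the condition on regular values holds automatically.
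\end{Rem}

\subsection{Transversality}

We shall pass from $y-c$ to $P$ one coordinate at a time, through the maps
\[
P^i=(P_1,\ldots,P_i,\ y_{i+1}-c_{i+1},\ldots,y_d-c_d),\qquad0\leq i\leq d .
\]
Where $\gamma(y)=0$, each $P^i$ equals $y-c$. It is therefore non-zero there, since $\gamma(c)\neq0$. Call $H$ \emph{regular} if, for every $i$, the Jacobian determinant of $P^i$ is non-zero at all zeros of $P^i$.

\begin{Lem}\label{lem:regular}
For each $H\in\C[X]^d$, the map $H+t$ is regular for almost every $t\in\C^d$.
\end{Lem}

\begin{proof}
The condition for $i=0$ follows from admissibility. For $i\geq1$, the equations $y_j=c_j$, $j>i$, cut out transversally a submanifold $Y_i$ of $\{z\in X:\gamma(y(z))\neq0\}$, of dimension $i$. By Sard's Theorem, for almost every $t$ the point $-(t_1,\ldots,t_i)$ is a regular value of
\[
\Big(\frac{y_j-c_j}{\gamma(y)}+H_j\Big)_{1\leq j\leq i}:Y_i\longrightarrow\C^i .
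\]
This is the required condition on the map $P^i$ associated with $H+t$.
\end{proof}

\subsection{Symbols and reciprocity}

Our reference for the following facts is~\cite[Chapter~7]{GS}. The Milnor group $K_n^M(\F)$ of a field $\F$ is the abelian group generated by symbols $\{a_1,\ldots,a_n\}$, $a_j\in\F^\times$. These are multiplicative in each entry, and vanish when $a_i+a_j=1$ for some $i\neq j$. Symbols are antisymmetric and satisfy $\{a,a\}=\{a,-1\}$.

Let $\F$ be algebraically closed and let $\mathcal C$ be a smooth connected projective curve over $\F$. Each point $x\in\mathcal C$ defines a homomorphism $\partial_x:K^M_{d+1}(\F(\mathcal C))\to K_d^M(\F)$, the tame symbol, such that
\begin{equation}\label{eq:tame}
\partial_x\{\phi,u_1,\ldots,u_d\}=\ord_x(\phi)\,\{u_1(x),\ldots,u_d(x)\}
\end{equation}
whenever the $u_j$ are units at $x$. Moreover,
\begin{equation}\label{eq:one}
\partial_x\text{ annihilates every symbol having an entry with value $1$ at $x$.}
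\end{equation}
To see this, write the other entries as units times powers of a local parameter, and use the relations above to reduce to~\eqref{eq:tame}. Finally, we need Suslin's form of the Weil reciprocity law (\cite{Sus}, \cite[Section~7.4]{GS}):
\begin{equation}\label{eq:reciprocity}
\sum_{x\in\mathcal C}\partial_x\xi=0,\qquad\xi\in K^M_{d+1}(\F(\mathcal C)).
\end{equation}

Put $\tau(a)=a/(a-1)$. For $x\in\F^d$ with $\gamma(x)\neq0$, define
\[
\langle x\rangle=\{\tau(x_1),\ldots,\tau(x_d)\}\in K_d^M(\F).
\]
When $\F\supset\C$, we write $\F[X]=\F[z][1/q]$ and $X(\F)=\{z\in\F^d:q(z)\neq0\}$. Regularity of $H\in\F[X]^d$ is defined as before, with zeros taken in $X(\F)$.

\begin{Lem}\label{lem:symbol}
Let $\F\supset\C$ be algebraically closed and let $H\in\F[X]^d$ be regular. Then
\[
\sum_{z\in X(\F),\ P(z)=0}\langle y(z)\rangle=n\langle c\rangle,
\]
where $n\geq1$ is the number of solutions of $y(z)=c$ in $X(\F)$.
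\end{Lem}

\begin{Rem}
For $d=1$, $q=1$ and $y=z$, this says that the product of $z/(z-1)$ over the roots of $P$ equals $P(0)/P(1)=c/(c-1)$.
\end{Rem}

\begin{proof}
Let $Z_i\subset X(\F)$ be the zero set of $P^i$, which is finite by regularity. It suffices to show, for $1\leq i\leq d$, that $\langle y(z)\rangle$ has the same sum over $Z_i$ as over $Z_{i-1}$. Consider
\[
\Gamma=\{z\in X(\F):P_j(z)=0\text{ for }j<i,\ \ y_j(z)=c_j\text{ for }j>i\}.
\]
The sets $Z_i$ and $Z_{i-1}$ are the zero sets in $\Gamma$ of $P_i$ and of $y_i-c_i$. By regularity, at each point of $Z_i$ (respectively, $Z_{i-1}$) the set $\Gamma$ is a smooth curve with local parameter $P_i$ (respectively, $y_i-c_i$).

At a point of $\Gamma$ where $\gamma(y)=0$, we have $y_j=c_j$ for all $j\neq i$, which forces $y_i\in\{0,1\}$. There are only finitely many such points, and at each of them
\begin{equation}\label{eq:boundary}
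P_i=y_i-c_i\neq0 .
\end{equation}

Let $\mathcal C$ be the smooth projective model of a one-dimensional irreducible component of $\Gamma$. By the preceding remarks, none of $P_i$, $y_i-c_i$, $\gamma(y)$ vanishes identically on $\mathcal C$. We may thus form
\[
\phi=\frac{P_i}{y_i-c_i},\qquad
\xi=\{\phi,\tau(y_1),\ldots,\tau(y_d)\}\in K^M_{d+1}(\F(\mathcal C)).
\]
Let $x\in\mathcal C$. If some $y_j$ has a pole at $x$, then $\tau(y_j)$ has value $1$ there, and $\partial_x\xi=0$ by~\eqref{eq:one}. Otherwise, integrality shows that no element of $\F[X]$ has a pole at $x$, so $x$ lies over a point $z\in\Gamma$. If $\gamma(y(z))=0$, then $\phi(x)=1$ by~\eqref{eq:boundary}, and again $\partial_x\xi=0$. In the remaining case, \eqref{eq:tame} gives
\[
\partial_x\xi=\big(\ord_xP_i-\ord_x(y_i-c_i)\big)\langle y(z)\rangle .
\]

Each point of $Z_i\cup Z_{i-1}$ lies on exactly one component of $\Gamma$. That component is one-dimensional, and the point has exactly one preimage in its model. The claim now follows by summing~\eqref{eq:reciprocity} over the one-dimensional components.
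\end{proof}

\subsection{A valuation that ignores infinity}

Fix a non-principal ultrafilter $\mathcal U$ on $\N$ and let $\F=\C^{\N}/\mathcal U$. This is an algebraically closed field, which contains $\C$ as the classes of constant sequences. The classes of bounded sequences form a valuation ring $O\subset\F$. The limit along $\mathcal U$ defines a homomorphism $\std:O\to\C$, whose kernel is the maximal ideal of $O$.

\begin{Lem}\label{lem:valuation}
There is a homomorphism $\Lambda$ from $K_d^M(\F)$ to a $\Q$-vector space such that $\Lambda\langle c\rangle\neq0$, while $\Lambda\langle x\rangle=0$ for all $x\in\F^d\setminus O^d$ with $\gamma(x)\neq0$.
\end{Lem}

\begin{proof}
The numbers $\tau(c_1),\ldots,\tau(c_d)$ are algebraically independent over $\Q$. The field they generate therefore has a valuation, with value group $\Z^d$ ordered lexicographically, which sends them to the standard basis. Extend it to $\C$ by Chevalley's Theorem~\cite[Section~3.1]{EP}, and let $O_0\subset\C$ be the resulting valuation ring.

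The ring $O_1=\std^{-1}(O_0)$ is a valuation ring of $\F$. Indeed, if $a\notin O$ then $\std(1/a)=0$, and if $a\in O\setminus O_1$ then $\std(1/a)=1/\std(a)\in O_0$. Let $v:\F^\times\to G$ be its valuation. Since $O_1\cap\C=O_0$, the elements $v(\tau(c_j))$ are linearly independent in $G\otimes\Q$. If $a\notin O$, then both $\tau(a)$ and its inverse are sent to $1$ by $\std$, so $v(\tau(a))=0$.

For $a\neq0,1$ we have $v(a)=0$, or $v(1-a)=0$, or $v(a)=v(1-a)$. Consequently,
\[
\Lambda\{a_1,\ldots,a_d\}=v(a_1)\wedge\cdots\wedge v(a_d)\in\textstyle\bigwedge^d_{\Q}(G\otimes\Q)
\]
is well defined on $K_d^M(\F)$. By the previous paragraph, it has both required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

We may assume that $V$ contains the constant maps. If the statement fails, then for each $k\in\N$ there is $H^{(k)}\in V$ such that $y-c+\gamma(y)H^{(k)}$ has no zero on the compact set $\{|y|\leq k\}$. Adding a small constant preserves this property, so by Lemma~\ref{lem:regular} we may take every $H^{(k)}$ regular.

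The coordinates of the $H^{(k)}$ in a fixed basis of $V$ define elements of $\F$, and hence a map $H\in\F[X]^d$. Every $z\in X(\F)$ is the class of a sequence $z^{(k)}\in X$. The values at $z$ of $P^i$ and of its Jacobian are the classes of the corresponding values for $H^{(k)}$ at $z^{(k)}$. It follows that $H$ is regular. It also follows that, if $P(z)=0$, then $|y(z^{(k)})|>k$ for a set of indices belonging to $\mathcal U$, so that $y(z)\notin O^d$.

Applying $\Lambda$ to the identity of Lemma~\ref{lem:symbol}, we obtain $0=n\Lambda\langle c\rangle$. This contradicts Lemma~\ref{lem:valuation}. \qed

\medskip
The polynomial $\gamma(x)-\gamma(c)$ lies in the ideal generated by the $x_j-c_j$, and $\gamma(c)\neq0$. Hence, for any commutative unital $\C$-algebra $A$,
\begin{equation}\label{eq:row}
(W-c,\gamma(W))\text{ is unimodular for every }W\in A^d .
\end{equation}
Since a unimodular row over $\C[X]$ has no zeros in $X$, Theorem~\ref{thm:zeros} shows that $(y-c,\gamma(y))$ is not reducible when $c$ is admissible. We obtain the following statement, which for $q=1$ is Suslin's.

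\begin{Cor}\label{cor:alg}
$\bsr\C[z][1/q]\geq d+1$ for every non-zero $q\in\C[z]$.
\end{Cor}

\section{The Paley--Wiener case}\label{sec:PW}

\subsection{Proof of Theorem~\ref{thm:local}}

Apply Theorem~\ref{thm:zeros} with $q=1$, $y=z$, and $V$ the space of polynomial maps of degree at most $2N$. Let $\rho$ be the resulting radius, and assume $R\geq2\rho$.

Write $h=\sum_l h_l$ as a series of homogeneous polynomial maps. Cauchy's estimates on lines through the origin give $|h_l(x)|\leq R^N(|x|/R)^l$. Hence $H=\sum_{l\leq2N}h_l$ satisfies
\[
|h(x)-H(x)|\leq2\rho^{2N+1}R^{-N-1},\qquad|x|\leq\rho .
\]
There is a point $x^0$ with $|x^0|\leq\rho$ and $x^0-c+\gamma(x^0)H(x^0)=0$. Therefore
\[
|x^0-c+\gamma(x^0)h(x^0)|\leq2\rho^{2N+1}R^{-N-1}\max_{|x|\leq\rho}|\gamma(x)| .
\]
As $\rho$ depends neither on $h$ nor on $R$, the right-hand side is less than $R^{-N}$ for large $R$. \qed

\subsection{Expanding maps}

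We return to a H\"ormander algebra $A=A_p(\Omega)$, normalized as in Section~\ref{sec:upper}.

\begin{Def}
A map $W\in A^d$ is \emph{expanding} if there are a constant $C$, radii $R_k\to\infty$ and holomorphic maps $\Phi_k:B_{R_k}\to\Omega$ such that
\[
W(\Phi_k(x))=x,\qquad p(\Phi_k(x))\leq C\log R_k,\qquad x\in B_{R_k}.
\]
\end{Def}

\begin{Prop}\label{prop:expanding}
If $W$ is expanding, then the unimodular row $(W-c,\gamma(W))$ is not reducible. In particular, $\bsr A\geq d+1$.
\end{Prop}

\begin{proof}
Otherwise there are $h\in A^d$ and $M>0$ with
\[
|h|\leq e^{Mp},\qquad|W-c+\gamma(W)h|\geq e^{-Mp}.
\]
Take an integer $N\geq CM$. On $B_{R_k}$ we then have $|h\circ\Phi_k|\leq R_k^N$ and
\[
|x-c+\gamma(x)h(\Phi_k(x))|\geq R_k^{-N}.
\]
For large $k$ this contradicts Theorem~\ref{thm:local}.
\end{proof}

The maps $\Phi_k$ will come from a uniform version of the Inverse Function Theorem.

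\begin{Lem}\label{lem:inverse}
Let $G_k:B_1\to\C^d$ be holomorphic maps converging uniformly to $G$, where $G(0)=0$ and $DG(0)$ is invertible. There is $\eta>0$ such that, for large $k$, the map $G_k$ has a holomorphic right inverse $G_k^{-1}:B_\eta\to B_1$.
\end{Lem}

\begin{proof}
After a linear change in the target, $DG(0)=I$. By Cauchy's estimates there is $0<r<1$ such that, for large $k$, we have $\|I-DG_k\|\leq1/2$ on $\overline{B}_r$ and $|G_k(0)|\leq r/4$. For $|x|<r/4$, the map $z\mapsto z-G_k(z)+x$ is a contraction of $\overline B_r$. Its fixed point is the uniform limit of the iterates of $0$, so it is holomorphic in $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

By~\eqref{eq:row} and Proposition~\ref{prop:expanding}, it suffices to show that
\[
W=(\hat w_1,\ldots,\hat w_d)=z_1\big(i(e^{-iz_1}-1),-z_2,\ldots,-z_d\big)
\]
is expanding. Put $a_k=2\pi ke_1$. The maps
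\[
G_k(z)=\frac{W(a_k+z)}{2\pi k}
=\Big(1+\frac{z_1}{2\pi k}\Big)\big(i(e^{-iz_1}-1),-z_2,\ldots,-z_d\big)
\]
satisfy the hypotheses of Lemma~\ref{lem:inverse}. For large $k$, set
\[
R_k=2\pi k\eta,\qquad\Phi_k(x)=a_k+G_k^{-1}\Big(\frac{x}{2\pi k}\Big).
\]
Then $W\circ\Phi_k$ is the identity of $B_{R_k}$. The image of $\Phi_k$ lies within distance $1$ of the real point $a_k$, so $p\circ\Phi_k\leq C\log R_k$. \qed

\medskip
Together with Theorem~\ref{thm:upper}, this proves that $\bsr\E'(\R^d)=d+1$.

\section{The general case}\label{sec:general}

It remains to establish the following alternative.

\begin{Thm}\label{thm:alternative}
Let $A=A_p(\Omega)$ be a H\"ormander algebra. Then $A^d$ contains an expanding map, or $A=\C[z][1/q]$ for some polynomial $q$.
\end{Thm}

\begin{Rem}
By Proposition~\ref{prop:expanding} and Corollary~\ref{cor:alg}, in both cases $\bsr A\geq d+1$. Combined with Theorem~\ref{thm:upper}, this gives Theorem~\ref{thm:main}.
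\end{Rem}

We identify each affine complex line isometrically with $\C$. The two cases are distinguished by whether the following condition holds.
\begin{itemize}
\item[(Z)] There are a complex line $\Sigma$, a holomorphic function $\phi$ on $U=\Omega\cap\Sigma$, an infinite sequence of distinct points $a_k\in U$ and a constant $C$ such that
\[
|\phi|\leq e^{Cp}\text{ on }U,\qquad\phi(a_k)=0,\qquad|\phi'(a_k)|\geq e^{-Cp(a_k)} .
\]
\end{itemize}

\subsection{Extension from points and lines}

We use the Ohsawa--Takegoshi Theorem in its form for possibly unbounded sets.

\begin{Thm}[\cite{OT}]\label{thm:OT}
Let $D\subset\C^n$ be a pseudoconvex open set, $\varphi$ a plurisubharmonic function on $D$, and $D'=D\cap\{z_n=b\}$. Every $f\in\Ol(D')$ with $\int_{D'}|f|^2e^{-\varphi}<\infty$ has an extension $F\in\Ol(D)$ such that
\[
\int_D\frac{|F|^2e^{-\varphi}}{(1+|z_n-b|^2)^2}\leq C\int_{D'}|f|^2e^{-\varphi},
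\]
where $C$ is an absolute constant. For $n=1$, integration over $D'$ means evaluation.
\end{Thm}

Let $b\in\Omega$, $\ell\in\{0,1\}$ and $S=\Omega\cap\{z_j=b_j\text{ for }j>\ell\}$. Starting with $\varphi=Np$, apply Theorem~\ref{thm:OT} one variable at a time, adding $2\log(1+|z_j-b_j|^2)$ to the weight after each step. Since $1+|z_j-b_j|^2\leq e^{2p(z)+2p(b)}$, we obtain extensions from $S$ to $\Omega$ with
\begin{equation}\label{eq:extension}
\int_\Omega|F|^2e^{-(N+4d)p}\leq C_d\,e^{4dp(b)}\int_S|f|^2e^{-Np}.
\end{equation}

\begin{Lem}\label{lem:extension}
\begin{enumerate}
\item If $\Sigma$ is a complex line meeting $\Omega$, every $\phi\in\Ol(\Omega\cap\Sigma)$ with $|\phi|\leq e^{Cp}$ extends to an element of $A$.
\item If $a_k\in\Omega$ and $p(a_k)\to\infty$, there is $E\in A$ such that $|E(a_k)|\geq e^{p(a_k)}$ for infinitely many $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), make a unitary change of coordinates and use~\eqref{eq:extension} with $\ell=1$ and $N$ large.

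For (2), use~\eqref{eq:extension} with $\ell=0$, $b=a_k$, $N=4d+4$ and $f=e^{2p(a_k)}$. This gives functions $F_k$ with $F_k(a_k)=e^{2p(a_k)}$, which form a bounded sequence in the Hilbert space
\[
\Big\{F\in\Ol(\Omega):\int_\Omega|F|^2e^{-(8d+4)p}<\infty\Big\}\subset A .
\]
The continuous functionals $F\mapsto e^{-p(a_k)}F(a_k)$ thus have unbounded norms. The Banach--Steinhaus Theorem provides $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alternative}: when (Z) holds}

After a unitary change of coordinates, $\Sigma=\{z_j=b_j\text{ for }j\geq2\}$. Extend $\phi$ to $F\in A$ and set
\[
w=(F,z_2-b_2,\ldots,z_d-b_d),\qquad J_k=Dw(a_k),\qquad p_k=p(a_k).
\]
Then $w(a_k)=0$ and $|\det J_k|\geq e^{-Cp_k}$. Moreover, $p_k\to\infty$. Otherwise, a subsequence of the $a_k$ with $p_k$ bounded would converge to a point of $U$, which would be a simple and non-isolated zero of $\phi$. Passing to a subsequence, we obtain from Lemma~\ref{lem:extension} an $E\in A$ with $|E(a_k)|\geq e^{p_k}$ for all $k$.

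By Cramer's rule and the estimates of Section~\ref{sec:upper}, there is an integer $L\geq1$ such that, for all $k$,
\[
\|J_k^{-1}\|,\ \|DE(z)\|,\ \|D^2w(z)\|\leq e^{Lp_k}
\qquad\text{when }|z-a_k|\leq e^{-p_k}.
\]
Put $r_k=e^{-(3L+1)p_k}$ and $\psi_k(x)=a_k+r_kJ_k^{-1}x$ for $x\in B_1$. Then $|\psi_k(x)-a_k|\leq e^{-(2L+1)p_k}$, and Taylor's formula yields
\begin{equation}\label{eq:taylor}
\Big|\frac{w(\psi_k(x))}{r_k}-x\Big|\leq e^{-p_k},\qquad
\Big|\frac{E(\psi_k(x))}{E(a_k)}-1\Big|\leq e^{-p_k}.
\end{equation}

We claim that $W=E^{3L+3}w$ is expanding. Let $\lambda_k=E(a_k)^{3L+3}r_k$, so that $|\lambda_k|\geq e^{2p_k}$. By~\eqref{eq:taylor}, the maps $G_k=\lambda_k^{-1}W\circ\psi_k$ converge uniformly on $B_1$ to the identity. Set $R_k=e^{p_k}$. For large $k$, Lemma~\ref{lem:inverse} allows us to define
\[
\Phi_k(x)=\psi_k\big(G_k^{-1}(x/\lambda_k)\big),\qquad x\in B_{R_k}.
\]
Then $W(\Phi_k(x))=x$, and $p\circ\Phi_k\leq\kappa p_k=\kappa\log R_k$ by~\eqref{eq:weight}. This proves the claim.

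\subsection{Proof of Theorem~\ref{thm:alternative}: when (Z) fails}

We first examine the restriction of $A$ to lines.

\begin{Lem}\label{lem:lines}
Suppose that \textup{(Z)} fails, and let $\Sigma$ be a complex line such that $U=\Omega\cap\Sigma$ is non-empty. Then $\Sigma\setminus U$ is finite, and every $f\in A$ restricts to a rational function on $U$.
\end{Lem}

\begin{proof}
Assume that $\Sigma\setminus U$ is infinite. The boundary of $U$ in $\Sigma$ is then infinite too, because finite sets do not disconnect the plane. It therefore contains points $s_k$, $k\geq1$, which are the centers of pairwise disjoint discs of radii $\rho_k\leq1$. Choose $a_k\in U$ with $|a_k-s_k|\leq2^{-k-1}\rho_k$, and let
\[
\phi(\zeta)=\prod_{k\geq1}\frac{\zeta-a_k}{\zeta-s_k}
=\prod_{k\geq1}\Big(1+\frac{s_k-a_k}{\zeta-s_k}\Big).
\]
By~\eqref{eq:weight}, $|\zeta-s_k|\geq e^{-p(\zeta)}$ on $U$, so the product converges locally uniformly there. Outside the $k$-th disc, the $k$-th factor differs from $1$ by at most $2^{-k-1}$. Since each point lies in at most one disc,
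\[
|\phi|\leq2(1+e^p),\qquad|\phi'(a_k)|\geq\frac{1}{2|a_k-s_k|}\geq1 .
\]
Thus (Z) holds, a contradiction.

So $\Sigma\setminus U$ is finite. If $\phi=f|_U$ is not rational, it has an essential singularity at a point of $\Sigma\setminus U$ or at infinity. By Picard's Theorem, $\phi-t$ has infinitely many zeros in $U$ for all $t\in\C$ with at most one exception. On the other hand, the change of variables formula gives
\[
\int_\C\ \sum_{\phi(\zeta)=t}\frac{e^{-3p(\zeta)}}{|\phi'(\zeta)|^2}\,dt=\int_Ue^{-3p}<\infty .
\]
For almost every $t$ the sum is finite, so its terms are bounded. Then $\phi-t$ satisfies (Z) for some $t$, again a contradiction.
\end{proof}

A holomorphic function on a polydisc that is rational in each variable separately is rational, by a theorem of Hurwitz~\cite[Chapter~IX]{BM}. As $\Omega$ is connected, Lemma~\ref{lem:lines} shows that each $f\in A$ is a quotient $P/Q$ of coprime polynomials. The denominator has no zero in $\Omega$. Otherwise $P=fQ$ would vanish on a non-empty open piece of the hypersurface $\{Q=0\}$, whereas the common zero set of coprime polynomials has codimension at least $2$.

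Next, up to constant factors, only finitely many irreducible polynomials have no zero in $\Omega$. Suppose that $Q_1,Q_2,\ldots$ are pairwise non-proportional polynomials of this kind, and fix $a\in\Omega$. Almost every complex line through $a$ meets every hypersurface $\{Q_i=0\}$ and avoids all the sets $\{Q_i=Q_j=0\}$, $i\neq j$. (For $d=1$, the line is $\C$ itself.) Such a line has infinitely many points outside $\Omega$, contrary to Lemma~\ref{lem:lines}.

Let $q$ be the product of these finitely many irreducible polynomials, with $q=1$ if there are none. We have shown that $\C[z]\subset A\subset\C[z][1/q]$, and it remains to see that $1/q\in A$. Let $m=\deg q$, and choose a unit vector $u$ at which the top-degree part $q_m$ of $q$ does not vanish. For $z\in\Omega$, factor
\[
q(z+\zeta u)=q_m(u)\prod_{j=1}^m(\zeta-\zeta_j).
\]
No point $z+\zeta_ju$ lies in $\Omega$, so $|\zeta_j|\geq e^{-p(z)}$ by~\eqref{eq:weight}. Setting $\zeta=0$ gives $|q(z)|\geq|q_m(u)|e^{-mp(z)}$. Hence $A=\C[z][1/q]$. This finishes the proof of Theorem~\ref{thm:alternative}, and with it that of Theorem~\ref{thm:main}. \qed

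\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{BM} S.~Bochner and W.~T.~Martin, \emph{Several Complex Variables}, Princeton University Press, 1948.

\bibitem{Bru} A.~Brudnyi, \emph{On the Bass stable rank of Stein algebras}, arXiv:1803.10790.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem{Hor} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{JMW} P.~W.~Jones, D.~Marshall and T.~H.~Wolff, \emph{Stable rank of the disc algebra}, Proc. Amer. Math. Soc. \textbf{96} (1986), 603--604.

\bibitem{MS} S.~Maad Sasane and A.~Sasane, \emph{Generators for rings of compactly supported distributions}, arXiv:1004.0927.

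\bibitem{Mei} G.~H.~Meisters, \emph{Translation-invariant linear forms and a formula for the Dirac measure}, J. Funct. Anal. \textbf{8} (1971), 173--188.

\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{RS} R.~Rupp and A.~Sasane, \emph{On the B\'ezout equation in the ring of periodic distributions}, arXiv:1506.01504.

\bibitem{Sas} A.~Sasane, \emph{Topological stable rank of $\mathcal E'(\R)$}, arXiv:1810.00241.

\bibitem{Sus} A.~A.~Suslin, \emph{Reciprocity laws and the stable rank of polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 1394--1429.

\bibitem{Treil} S.~Treil, \emph{The stable rank of the algebra $H^\infty$ equals $1$}, J. Funct. Anal. \textbf{109} (1992), 130--154.

\bibitem{Vas} L.~N.~Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

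\end{thebibliography}
\end{document}
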